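# Denominator vectors and $g$-pairs from the Laurent phenomenon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao and Li proved that skew-symmetrizable cluster algebras have enough $g$-pairs. They deduced conjectures of Fomin and Zelevinsky on denominator vectors and exchange graphs. We give a short proof of these theorems from the Laurent phenomenon and the formal properties of principal coefficients. It uses no scattering diagrams, categorification, canonical bases or Laurent positivity. Sign-coherence of $c$-vectors is not assumed: it is proved along the way in a few lines.

## 1. Introduction

Call two cluster variables *compatible* if some cluster contains both. For $I\subseteq[n]=\{1,\dots,n\}$, let $\pi_I:\mathbb Z^n\to\mathbb Z^I$ be the coordinate projection.

**Theorem** (Cao–Li [CL]). *Let $\mathcal A$ be a skew-symmetrizable cluster algebra of rank $n$, with coefficients in any semifield.*

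**(A)** *Let $z,X$ be cluster variables. Expand $X$ in a cluster containing $z$, and let $-d$ be the lowest exponent of $z$. Then $d$ does not depend on the cluster chosen. It equals $-1$ if $X=z$, equals $0$ if $X\ne z$ is compatible with $z$, and is positive otherwise. In particular, non-initial cluster variables have nonnegative denominator vectors.*

**(B)** *The seeds whose clusters contain a given set of cluster variables form a connected subgraph of the exchange graph.*

**(C)** *Every set of pairwise compatible cluster variables is contained in a cluster.*

**(D)** *(Enough $g$-pairs.) Suppose $\mathcal A$ has principal coefficients at $t_0$, with $G$-matrices $G_t$. For every seed $t$ and every $I\subseteq[n]$ there is a seed $u$, reached from $t_0$ by mutations in directions from $I$, with the following property. For each $a\in\mathbb N^n$ there is $a'\in\mathbb N^n$, supported on $I$, such that $\pi_I(G_ta)=\pi_I(G_ua')$. The cluster of $u$ is unique as a set.*

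Part (A) is Conjecture 7.4 of [FZ4]. In the arXiv version of [CL], parts (A), (B), (C) are Theorems 6.3, 6.2, 7.4, and (D) combines Theorems 4.8 and 5.5.

### Previous proofs

The proof in [CL] uses three results of Gross–Hacking–Keel–Kontsevich [GHKK]: Laurent positivity, sign-coherence, and the identification of $g$-vector cones with chambers of a scattering diagram. It also uses a skew-symmetrizable version of Muller's theorem on pullbacks of scattering diagrams [M].

Pan [P] proved (A) and (B) without scattering diagrams, for the larger class of totally sign-skew-symmetric matrices. That proof rests on the construction and mutation theory of the polytope functions of Li and Pan [LP]. The last sentence of (A) also has an elementary proof by Lee, Li and Schiffler [LLS]. The construction of Bongartz completions in [CGY] takes (D) as an input.

Part (D) implies sign-coherence [CL, Corollary 4.7], so any proof of it must quote or reprove that theorem. Sign-coherence was established with quivers with potentials in the skew-symmetric case [DWZ], and with scattering diagrams in the skew-symmetrizable case [GHKK]. In May 2026, Burcroff and Neville [BN] described the known proofs as relying on heavy machinery from representation theory and algebraic geometry.

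### What is new

The contribution is the proof. Its new ingredient is Lemma 2. Suppose the lowest-order terms of one cluster are monomials in another, with unimodular exponent matrix $Q$. Then the same holds in the opposite direction, with matrix $Q^{-1}$. The Laurent phenomenon therefore forces certain rows of both $Q$ and $Q^{-1}$ to be nonnegative.

One application of this lemma gives sign-coherence (§4). A second constructs the seed $u$ of (D), one mutation at a time (§5). To my knowledge, both arguments are new.

The remaining ingredient (§6) is essentially Cao's recent monomial avoidance theorem [C], which we reprove. Beyond the basic definitions, we use only the facts (F1)–(F3) below without proof. We do not treat the non-skew-symmetrizable case.

## 2. Notation and quoted facts

Until §7 we work with principal coefficients $y_1,\dots,y_n$ at a vertex $t_0$ of the $n$-regular tree.

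The seed at $t$ has cluster $\mathbf x_t=(x_{1;t},\dots,x_{n;t})$, exchange matrix $B_t$ with columns $b_{k;t}$, and coefficient matrix $C_t$ with columns $c_{k;t}$. Put $x_i=x_{i;t_0}$, $\mathbf x=\mathbf x_{t_0}$ and $B=B_{t_0}$. The matrix $C_{t_0}$ is the identity. Fix $S=\operatorname{diag}(s_1,\dots,s_n)$ with $s_i>0$ such that every $SB_t$ is skew-symmetric. Inequalities and $[a]_+=\max(a,0)$ are read entrywise.

For $t'=\mu_kt$, $b=b_{k;t}$ and $c=c_{k;t}$, the exchange relation is
$$x_{k;t}\,x_{k;t'}=P_{k;t}:=y^{[c]_+}\mathbf x_t^{[b]_+}+y^{[-c]_+}\mathbf x_t^{[-b]_+}.$$
Writing $b_{kj}$ for the entries of $B_t$, the $c$-vectors mutate by
$$c_{k;t'}=-c,\qquad c_{j;t'}=c_{j;t}+[b_{kj}]_+[c]_+-[-b_{kj}]_+[-c]_+\quad(j\neq k).\tag{1}$$
The polynomial $P_{k;t}$ does not involve $x_{k;t}$. Its two monomials are distinct, because a zero column of the extended exchange matrix would stay zero under all mutations, and there is none at $t_0$.

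Let $L_t=\mathbb Z[y^{\pm1},\mathbf x_t^{\pm1}]$. The *$t$-expansion* of $f\in L_t$ is its expression as a Laurent polynomial in these $2n$ variables. Let $-d_j^t(f)$ be the lowest exponent of $x_{j;t}$ in it. Recall that a product of nonzero Laurent polynomials is a single term only if each factor is.

We quote three facts from the foundational papers. None depends on positivity or sign-coherence.

**(F1) Laurent phenomenon** ([FZ1, Theorem 3.1], [FZ2, Proposition 11.2]). Every cluster variable lies in $\mathbb Z[y][\mathbf x_t^{\pm1}]$, for every $t$.

**(F2) Homogeneity** ([FZ4, Proposition 6.1]). Every cluster variable is homogeneous for the grading $\deg x_i=e_i$, $\deg y_j=-Be_j$.

By definition, $g_{i;t}=\deg x_{i;t}$ is the $i$-th column of $G_t$. The two terms of $P_{k;t}$ must have equal degree, so
$$G_tB_t=BC_t.\tag{2}$$

**(F3) Change of coefficients** ([FZ4, Theorems 3.7 and 4.6, and (7.7)]). Let $z_{i;t}$ be the cluster variables of a pattern with the same matrices $B_t$ and arbitrary coefficients.

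- If $x_{i;t}=x_{j;u}$, then $z_{i;t}=z_{j;u}$.
- If the principal seeds at $t$ and $u$ are equivalent (equal up to relabelling), then so are the seeds of the other pattern.
- The variables $z_{i;t}$ and $x_{i;t}$ have the same denominator vector with respect to every vertex.

## 3. Lowest-order terms

Given $w\in\mathbb R^n$, give the monomial $y^p\mathbf x_t^a$ the *weight* $w\cdot p$. For $0\ne f\in L_t$, let $\operatorname{in}_t(f)$ be the sum of the terms of lowest weight in its $t$-expansion. The map $\operatorname{in}_t$ is multiplicative.

**Lemma 1.** *Let $X$ be a cluster variable and let $t'=\mu_kt$.*

*(a) We have $d_j^{t}(X)=d_j^{t'}(X)$ for $j\neq k$.*

*(b) If $w\cdot c_{k;t}=0$ and $\operatorname{in}_t(X)$ is a single term, then the exponent of $x_{k;t}$ in that term is nonnegative.*

Part (a) is [RS, Proposition 2.5].

*Proof.* Put $P=P_{k;t}$ and $R=\mathbb Z[y^{\pm1},x_{j;t}^{\pm1}:j\ne k]$. Write
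$$X=\sum_r a_r\,x_{k;t}^{\,r}=\sum_r a_rP^r\,x_{k;t'}^{-r},\qquad a_r\in R.$$
Since $X\in L_{t'}$, every $a_rP^r$ lies in $R$. The lowest exponent of $x_{j;t}$ in $P$ is $0$, which gives (a).

In (b), we have $\operatorname{in}_t(X)=\operatorname{in}_t(a_r)\,x_{k;t}^r$ for some $r$. The two terms of $P$ have equal weight. If $r<0$, then
$$\operatorname{in}_t(a_r)=P^{-r}\operatorname{in}_t(a_rP^r),$$
which is not a single term. ∎

**Lemma 2.** *Fix $w\in\mathbb R^n$ and vertices $t,u$. Suppose that $\operatorname{in}_u(x_{i;t})=\mathbf x_u^{q_i}$ for all $i$, where the matrix $Q$ with columns $q_1,\dots,q_n$ lies in $GL_n(\mathbb Z)$.*

*(a) If $w\cdot c_{l;u}=0$, then row $l$ of $Q$ is nonnegative.*

*(b) If $w\cdot c_{k;t}=0$, then row $k$ of $Q^{-1}$ is nonnegative.*

*Proof.* Part (a) is Lemma 1(b) at $u$.

Let $\varphi:L_t\to L_u$ be the weight-preserving ring isomorphism $y^p\mathbf x_t^a\mapsto y^p\mathbf x_u^{Qa}$. We claim that
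$$\operatorname{in}_u(f)=\varphi(\operatorname{in}_t(f))\qquad\text{for }0\neq f\in L_t\cap L_u.$$
Both sides are multiplicative, and they agree on each $x_{i;t}$. After multiplying $f$ by a monomial in $\mathbf x_t$, we may therefore assume that $f\in\mathbb Z[y^{\pm1}][\mathbf x_t]$. Now substitute
$$x_{i;t}=\mathbf x_u^{q_i}+(\text{terms of positive weight}).$$
The result is the nonzero element $\varphi(\operatorname{in}_t(f))$ plus terms of higher weight. This proves the claim.

Taking $f=x_{l;u}$ gives $\operatorname{in}_t(x_{l;u})=\mathbf x_t^{Q^{-1}e_l}$ for every $l$. Lemma 1(b) at $t$ now gives (b). ∎

## 4. Sign-coherence

The notation $f|_{y=0}$ always refers to $f$ as a rational function of $\mathbf x$ and $y$.

**Proposition 3.** *For every vertex $t$:*

*(i) $x_{i;t}|_{y=0}=\mathbf x^{g_{i;t}}$ for all $i$;*

*(ii) $C_t^{\mathsf T}SG_t=S$;*

*(iii) each $c_{k;t}$ is either nonnegative or nonpositive.*

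The implications from (iii) to (i) and (ii) are known [FZ4, NZ]. The new step is the converse, which closes the induction.

*Proof.* Statements (i) and (ii) hold at $t_0$. Assume that they hold at $t$. We prove (iii) at $t$, and then (i) and (ii) at each neighbour $t'=\mu_kt$.

By (ii), the integer matrices $C_t$ and $G_t$ have determinant $\pm1$, and
$$\text{row $k$ of }G_t^{-1}=s_k^{-1}\,c_{k;t}^{\mathsf T}S.\tag{3}$$
Suppose that $c=c_{k;t}$ has entries of both signs. Then $w\cdot c=0$ for some $w$ with all entries positive. By (F1) and (i), $\operatorname{in}_{t_0}(x_{i;t})=\mathbf x^{g_{i;t}}$ for all $i$. Lemma 2(b), with $u=t_0$ and $Q=G_t$, says that the row (3) is nonnegative. Hence $c\geq0$, a contradiction. This proves (iii).

Choose $\varepsilon=\pm1$ with $\varepsilon c\ge0$, and put $b=b_{k;t}$. Then
$$P_{k;t}=\mathbf x_t^{[-\varepsilon b]_+}\bigl(1+y^{\varepsilon c}\mathbf x_t^{\varepsilon b}\bigr).\tag{4}$$
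Since $c\neq0$, setting $y=0$ in the exchange relation shows that $x_{k;t'}|_{y=0}$ is a Laurent monomial with coefficient $1$. By (F2) its exponent is $g_{k;t'}$. This proves (i) at $t'$.

Drop the subscript $t$ and use primes for $t'$. The same computation and (1) give
$$g_k'=-g_k+\sum_{i\ne k}[-\varepsilon b_{ik}]_+\,g_i,\qquad c_k'=-c_k,\qquad c_j'=c_j+[\varepsilon b_{kj}]_+\,c_k\quad(j\ne k).$$
Also $g_i'=g_i$ for $i\neq k$. The identity $c_j'^{\mathsf T}Sg_i'=s_i\delta_{ij}$ is immediate unless $i=k\ne j$. In that case
$$c_j'^{\mathsf T}Sg_k'=s_j[-\varepsilon b_{jk}]_+-s_k[\varepsilon b_{kj}]_+=0,$$
because $SB_t$ is skew-symmetric. This proves (ii) at $t'$. ∎

Since $\det C_t=\pm1$, each $c$-vector is a primitive integer vector. By (3), row $k$ of $G_t^{-1}$ determines the ray through $c_{k;t}$. Hence
$$\text{row $k$ of }G_t^{-1}=\text{row $l$ of }G_u^{-1}\quad\Longrightarrow\quad c_{k;t}=c_{l;u}.\tag{5}$$

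## 5. Setting some coefficients to zero

Fix a partition $[n]=I\sqcup J$. Let $\mathbb T_I$ be the set of vertices reached from $t_0$ by mutations in directions from $I$. For $f\in\mathbb Z[y][\mathbf x^{\pm1}]$, let $\overline f$ be the result of setting $y_j=0$ for all $j\in J$.

Let $u\in\mathbb T_I$. For $j\in J$ we have $x_{j;u}=x_j$ and $g_{j;u}=e_j$. By Proposition 3(ii), $c_{l;u}$ is therefore supported on $I$ for every $l\in I$. So the exchange relations within $\mathbb T_I$ involve no $y_j$ with $j\in J$, and neither do the variables of $\mathbf x_u$. Consequently, for a cluster variable $X$, we may compute $\overline X$ by setting these $y_j$ to zero in the $u$-expansion of $X$.

**Proposition 4.** *For every $t$ there are $u\in\mathbb T_I$ and $Q=(q_1,\dots,q_n)\in GL_n(\mathbb Z)$ such that*
$$\overline{x_{i;t}}=\mathbf x_u^{q_i}\qquad(1\le i\le n).\tag{6}$$
*For any such $u$ and $Q$, we have $G_t=G_uQ$, and the rows of $Q$ indexed by $I$ are nonnegative.*

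The map $X\mapsto\overline X$ is an instance of Qin's freezing operator, which is known to preserve localized cluster monomials [Q]. Inducing a mutation sequence of the smaller algebra from one of the larger is also the strategy of [M] and [P]. Here Lemma 2 supplies the induction step.

*Proof.* Let $w$ be the indicator vector of $J$. Suppose first that (6) holds. Comparing degrees gives $G_t=G_uQ$. Also $\operatorname{in}_u(x_{i;t})=\mathbf x_u^{q_i}$, so Lemma 2 applies. By Lemma 2(a), the row $Q_l$ of $Q$ is nonnegative for each $l\in I$.

We prove existence by induction on the distance from $t_0$. For $t=t_0$, take $u=t_0$ and the identity matrix. Suppose that (6) holds at $t$. Let $t'=\mu_kt$, and let $b,c,\varepsilon$ be as in (4).

**Case 1: $c$ is not supported on $I$.** Then $\overline{y^{\varepsilon c}}=0$, and (4) gives
$$\overline{x_{k;t'}}=\mathbf x_u^{-q_k+Q[-\varepsilon b]_+}.$$
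The new column is $-q_k$ plus a combination of the other columns. So (6) holds at $t'$ with the same $u$ and a unimodular matrix.

**Case 2: $c$ is supported on $I$.** Let $h$ be row $k$ of $Q^{-1}=G_t^{-1}G_u$. Lemma 2(b) gives $h\ge0$. For $j\in J$, equation (3) gives $h_j=s_k^{-1}c^{\mathsf T}Se_j=0$. Hence
$$e_k^{\mathsf T}=hQ=\sum_{l\in I}h_lQ_l.$$
The $h_l$ are nonnegative integers, and the $Q_l$ are nonzero nonnegative integer vectors. Comparing sums of entries, we find $l\in I$ such that
$$h=e_l^{\mathsf T}\qquad\text{and}\qquad Q_l=e_k^{\mathsf T}.\tag{7}$$
We show that $u'=\mu_lu\in\mathbb T_I$ works for $t'$.

Since $G_t^{-1}=Q^{-1}G_u^{-1}$, the first equality in (7) and implication (5) give $c=c_{l;u}$. By (2),
$$G_uQb=G_tb=Bc=G_ub_{l;u},$$
so $Qb=b_{l;u}$. Applying (4) at both $t$ and $u$, we obtain
$$\overline{P_{k;t}}=\mathbf x_u^{a}\,P_{l;u},\qquad\text{where }a=Q[-\varepsilon b]_+-[-\varepsilon b_{l;u}]_+.$$
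Since $Q_l=e_k^{\mathsf T}$ and exchange matrices have zero diagonal, $a_l=0$. Moreover, $x_{l;u}$ has exponent $1$ in $\overline{x_{k;t}}$ and does not occur in $\overline{x_{i;t}}$ for $i\ne k$. Thus
$$\overline{x_{k;t'}}=\mathbf x_u^{a-q_k}P_{l;u}=x_{l;u'}\cdot(\text{a Laurent monomial in the }x_{m;u},\ m\ne l).$$
So (6) holds for $t'$ and $u'$, with some integer matrix $Q'$. This matrix agrees with $Q$ outside column $k$, and its row $l$ is again $e_k^{\mathsf T}$. Expanding along that row gives $\det Q'=\det Q$. ∎

## 6. Recognizing the variables of a cluster

Step 1 below is a form of Cao's monomial avoidance argument [C], with monomial orders in place of tropical points. Step 2 is a variant of [CL, Lemma 5.1].

**Lemma 5.** *Let $X=\mathbf x_t^a$ with $a\in\mathbb N^n$, and let $u$ be any vertex. If some term $M$ of the $u$-expansion of $X$ lies in $L_t$, then every $x_{i;t}$ with $a_i>0$ belongs to $\mathbf x_u$.*

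*Proof.* **Step 1: $X=M$.** Order $\mathbb Z^{2n}$ lexicographically. For $0\neq f\in L_t$, let $v(f)$ be the least exponent vector in its $t$-expansion. This extends to a valuation of the ambient field.

At every vertex $r$, the $2n$ vectors $v(x_{i;r})$, $v(y_j)$ are linearly independent. This is clear for $r=t$. If it holds at $r$, then the two monomials of $P_{k;r}$ have different values, so $v(P_{k;r})$ is the smaller of the two. Mutation thus replaces $v(x_{k;r})$ by its negative plus a combination of the other $2n-1$ vectors. This preserves independence.

In particular, the terms of the $u$-expansion of $X$ have distinct values, so $v(X)\le v(M)$. Every exponent vector in the $t$-expansion of $M$ is therefore lexicographically at least that of the monomial $X$. The same argument with the opposite order gives the opposite inequality. So $M$ is a scalar multiple of $X$. As $M$ is a term of $X$, we get $X=M$.

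**Step 2.** Suppose that a cluster variable has a single term $m\,y^p\mathbf x_r^q$ as its expansion at some vertex $r$. Then $p\geq0$ by (F1). Setting $y=0$ and using Proposition 3(i) gives $p=0$ and $m=1$. Lemma 1(b) with $w=0$ gives $q\ge0$. So this variable is a nonempty product of variables of $\mathbf x_r$.

Now let $a_i>0$. By Step 1, the factor $x_{i;t}$ of $X$ has a single term as its $u$-expansion. It is therefore a product of variables of $\mathbf x_u$. Each factor of this product has a single term as its $t$-expansion, and so is a nonempty product of variables of $\mathbf x_t$. Since $x_{i;t}$ has total degree $1$ in $\mathbf x_t$, there is only one factor. ∎

## 7. Proof of the theorem

**Proposition 6.** *Consider a skew-symmetrizable cluster pattern with arbitrary coefficients and cluster variables $z_{i;t}$. Let $t_0,t$ be any vertices, and let $[n]=I\sqcup J$.*

*(a) If $d_j^{t_0}(z_{i;t})\le0$ for all $j\in J$, then $z_{i;t}$ belongs to the cluster at some $u\in\mathbb T_I$.*

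*(b) If the cluster at $t$ contains $z_{j;t_0}$ for all $j\in J$, then the seed at $t$ is equivalent to the seed at some $u\in\mathbb T_I$.*

*Proof.* First assume principal coefficients at $t_0$, and take $u,Q$ from Proposition 4. Then $M_i=\mathbf x_u^{q_i}$ is a term of the $u$-expansion of $x_{i;t}$. Only the variables $x_j$ with $j\in J$ can have negative exponents in $M_i$.

In (a), Lemma 1(a) gives $d_j^u(x_{i;t})=d_j^{t_0}(x_{i;t})\le0$ for $j\in J$. So $M_i$ has no negative exponents, and $M_i\in L_t$ by (F1). Lemma 5 gives $x_{i;t}\in\mathbf x_u$.

In (b), the $x_j$ with $j\in J$ are units of $L_t$, so $M_i\in L_t$ for every $i$. By Lemma 5, $\mathbf x_t$ is a permutation of $\mathbf x_u$. The columns of $G_t$ and $G_u$ differ by the same permutation. By (5), so do those of $C_t$ and $C_u$. By (2), $B_t=G_t^{-1}BC_t$ is the corresponding relabelling of $B_u$. Hence the two seeds are equivalent.

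Now allow arbitrary coefficients. Part (a) follows at once from (F3). Part (b) also follows from (F3), once we show that $z_{i;t}=z_{j;t_0}$ implies $x_{i;t}=x_j$.

If $z_{i;t}=z_{j;t_0}$, then $d_j^{t_0}(x_{i;t})=-1$ by (F3). By (a), $x_{i;t}\in\mathbf x_u$ for some $u\in\mathbb T_{[n]\setminus\{j\}}$. Lemma 1(a) gives $d_j^u(x_{i;t})=-1$, so $x_{i;t}=x_{j;u}=x_j$. ∎

**Proof of (B).** Let $t_0$ and $t$ be two seeds containing the given variables, and let $J$ index these variables at $t_0$. By Proposition 6(b), a path in $\mathbb T_I$ joins $t_0$ to a seed equivalent to $t$. Every seed on this path contains the given variables. ∎

**Proof of (A).** Write $z=z_{j;t_0}$ and take $J=\{j\}$. By Proposition 6(b), every cluster containing $z$ is, as a set, the cluster at some $u\in\mathbb T_I$. By Lemma 1(a) and (F3), $d_j^u(X)=d_j^{t_0}(X)$. So $d$ does not depend on the cluster.

If $X$ and $z$ are compatible, compute $d$ in a cluster containing both. It is $-1$ if $X=z$, and $0$ otherwise. Conversely, if $d\le0$, then Proposition 6(a) gives a cluster containing both. ∎

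**Proof of (C).** We use induction on the size of a finite pairwise compatible set. Suppose that $U=\{z_{j;t_0}:j\in J\}$ and that $X$ is compatible with each member of $U$. By (A), $d_j^{t_0}(X)\le0$ for all $j\in J$. By Proposition 6(a), some cluster contains $U\cup\{X\}$. This proves (C) for finite sets. It also shows that a pairwise compatible set has at most $n$ elements. ∎

**Proof of (D).** For $u\in\mathbb T_I$, the kernel of $\pi_I$ is spanned by the vectors $g_{j;u}=e_j$ with $j\in J$. Hence $\pi_I(G_ta)=\pi_I(G_ua')$ if and only if $\pi_I(a')=\pi_I(G_u^{-1}G_ta)$. So $u$ has the required property exactly when the rows of $G_u^{-1}G_t$ indexed by $I$ are nonnegative. Proposition 4 provides such a $u$.

For uniqueness, suppose that $u,u'\in\mathbb T_I$ both have this property. The rows in question are nonzero, so for a large integer $N$,
$$g:=\sum_{i=1}^n g_{i;t}+N\sum_{j\in J}e_j=G_up=G_{u'}p',$$
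where all entries of $p$ and $p'$ are positive integers.

Let $f(\mathbf x_{u'})$ be the sum of the terms free of $y$ in the $u'$-expansion of $\mathbf x_u^p$. Setting $y=0$ and using (F1) and Proposition 3(i) gives
$$\mathbf x^g=f(\mathbf x^{g_{1;u'}},\dots,\mathbf x^{g_{n;u'}}).$$
As $G_{u'}$ is invertible, $f(\mathbf x_{u'})=\mathbf x_{u'}^{p'}$. This term lies in $L_u$ by (F1). Lemma 5 shows that every variable of $\mathbf x_u$ belongs to $\mathbf x_{u'}$, so the two clusters coincide. ∎
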